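\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ren}{\mathsf{R}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
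\newcommand{\mmid}{\mathbin{\|}}
\newcommand{\deq}{\coloneqq}
\DeclareMathOperator{\Lip}{Lip}

\title{Harnack and Reverse Transport Inequalities\\ under Ollivier Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a lower bound on Ollivier's Ricci curvature, that is, contraction in $W_1$ alone, implies F.-Y.\ Wang's Harnack inequality for every power $p>1$. The setting is a continuous-time Markov chain on a graph, with jump rates bounded above and below. In dual form, under non-negative curvature, the R\'enyi divergence of any finite order between the time-$t$ laws started from $x$ and $y$ is at most $C\,\dist(x,y)^2/t$. Reversibility is not required, and curvature bounds of either sign are covered. The shifted composition argument of Altschuler and Chewi gives such bounds under contraction in $W_\infty$. We reach $W_1$ by combining a shifted coupling with a hole-filling argument for the entropy of a Doob transform. The method also yields (1) a gradient estimate for the logarithm of the heat flow, (2) mixing bounds in every R\'enyi divergence of finite order, and (3) a logarithmic bound on the entropy of the chain, which gives another proof of polynomial volume growth.
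\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper shows that contraction on average suffices for Harnack inequalities. Let $(P_t)_{t\ge0}$ be the semigroup of a Markov chain on a graph with distance $\dist$. The chain has \emph{Ollivier curvature at least $\alpha\in\R$}~\cite{Oll09,MW19} if
\begin{equation}\label{eq:curv}
W_1(\delta_xP_t,\delta_yP_t)\le e^{-\alpha t}\,\dist(x,y)\qquad\text{for all }x,y\text{ and }t\ge0\,.
\end{equation}
This condition constrains only the \emph{mean} distance between two coupled copies of the chain. The distance itself may fluctuate as much as the chain does. We prove that~\eqref{eq:curv} nevertheless controls every moment of the likelihood ratio between the two copies.

Throughout, $\cX$ is a countable set with at least two points, and $P_t=e^{t\cL}$ with
\[
\cL f(x)=\sum_y a(x,y)\,(f(y)-f(x))\,,\qquad a\ge0\,,\quad a(x,x)=0\,.
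\]

\begin{ass}\label{ass:main}
For all $x$, $\sum_ya(x,y)\le1$. There is $\lambda>0$ such that $a(x,y)>0$ implies $a(y,x)\ge\lambda$. The graph with edges $x\sim y$ whenever $a(x,y)>0$ is connected, and $\dist$ is its graph distance.
\end{ass}

The upper bound $1$ only fixes the unit of time. The basic example is $\cL=P-I$, where $P$ is the lazy random walk on a graph with degrees at most $\Delta$. Then $\lambda=1/(2\Delta)$, and~\eqref{eq:curv} holds if $W_1(\delta_xP,\delta_yP)\le1-\alpha$ for all $x\sim y$. Write $\Ren_q$ for the R\'enyi divergence of order $q$.

\begin{theorem}[Reverse transport inequality]\label{thm:main}
Suppose that Assumption~\ref{ass:main} and~\eqref{eq:curv} hold. For each $q\in(0,\infty)$ there is a constant $C_q$, depending only on $q$ and $\lambda$, such that
\begin{equation}\label{eq:main}
\Ren_q(\delta_xP_t\mmid\delta_yP_t)\le C_q\,\frac{\alpha\,\dist(x,y)^2}{e^{\alpha t/4}-1}\qquad\text{for all }x,y\in\cX,\ t>0\,.
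\end{equation}
For $\alpha=0$ the fraction is read as $4\,\dist(x,y)^2/t$.
\end{theorem}

By H\"older duality, the case $\alpha=0$ says that for every $p>1$ and $f\ge0$,
\begin{equation}\label{eq:harnack0}
(P_tf(x))^p\le P_t(f^p)(y)\,\exp\Bigl(\frac{C_p\,\dist(x,y)^2}{t}\Bigr)\,.
\end{equation}

To place this result, recall the situation for diffusions. On a manifold with Ricci curvature at least $\alpha$, Wang's Harnack inequality~\cite{Wan97} is dual to the bound
\begin{equation}\label{eq:wang}
\Ren_q(\delta_xP_t\mmid\delta_yP_t)\le\frac{\alpha q\,\dist(x,y)^2}{2\,(e^{2\alpha t}-1)}\,.
\end{equation}
Both~\eqref{eq:wang} and~\eqref{eq:curv} are equivalent to the curvature bound~\cite{Wan10,vRS05}. The coupling proof of~\eqref{eq:wang} in~\cite{ATW06} relies on a special feature of that setting, namely that contraction in $W_1$ upgrades to contraction in $W_\infty$. Altschuler and Chewi~\cite{AC24} identified the information-theoretic principle behind this proof, the shifted composition rule, and carried it over to discrete time. Their one-step to multi-step theorem assumes that the kernel is Lipschitz in $W_\infty$, or in $W_2$ if only the Kullback--Leibler (KL) divergence is wanted.

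On graphs the upgrade fails (Example~\ref{ex:bd}). Almost sure contraction is a separate and more restrictive hypothesis, known as non-negative sectional curvature~\cite{CMS25}. Under~\eqref{eq:curv} with $\alpha=0$, coupling gives the total variation bound $C\,\dist(x,y)/\sqrt t$~\cite{Mun23,Sal22}. That bound says nothing about rare events. For $\dist(x,y)\asymp\sqrt t$, it allows an event to be exponentially unlikely from $y$ and likely from $x$. Inequality~\eqref{eq:harnack0} rules this out, and Theorem~\ref{thm:main} recovers the whole of~\eqref{eq:wang} up to the values of the constants.

The main intermediate result is a logarithmic gradient estimate in the spirit of Hamilton~\cite{Ham93}. Write $\Lip(g)\deq\sup_{x\sim y}|g(x)-g(y)|$. We say that $f$ \emph{has range $\ell$} if $\ell\ge1$ and $1\le f\le e^\ell$.

\begin{theorem}[Logarithmic gradient estimate]\label{thm:grad}
Suppose that Assumption~\ref{ass:main} and~\eqref{eq:curv} hold. There are $B,C\ge1$, depending only on $\lambda$, such that for all $t>0$ with $\alpha t\ge-1$ and all $f$ of range $\ell$,
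\[
\Lip(\log P_tf)\le\frac{C\,\ell^B}{\sqrt t}\,.
\]
\end{theorem}

The total variation bound gives this with $e^\ell$ in place of $\ell^B$. The passage from exponential to polynomial dependence is what makes all moments of the likelihood ratio accessible.

\paragraph*{Contributions and organization.}
\S\ref{sec:prelim} collects three preliminary lemmas.

\S\ref{sec:shift} contains the main argument. We tilt the chain from $y$ by a test function and make a shifted copy from $x$ catch up with it. The tilt can push the two copies apart, so the cost of catching up includes a large multiple of the entropy spent on the tilt (\S\ref{ssec:shift}). The new step is to show that almost none of this entropy is spent at early times (\S\ref{ssec:hole}). It follows by applying the same shifted coupling to compare the tilted chain with an \emph{untilted} chain from the same point. Theorem~\ref{thm:grad} is deduced in \S\ref{ssec:grad}, and earlier work is discussed in \S\ref{ssec:disc}.

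\S\ref{sec:rti} proves Theorem~\ref{thm:main}. \S\ref{sec:apps} derives power, logarithmic and reverse Harnack inequalities, mixing bounds, and bounds on entropy and volume. Two routine proofs are postponed to \S\ref{app:deferred}.

\section{Preliminaries}\label{sec:prelim}

From now on, Assumption~\ref{ass:main} and~\eqref{eq:curv} are in force. Constants $c,C,C_1,C_2$ depend only on $\lambda$. A letter as subscript indicates further dependence, and unnumbered constants may change from line to line. We abbreviate $d\deq\dist(x,y)$. Note that $P_t(x,z)>0$ for all $t>0$, and that~\eqref{eq:curv} implies $\Lip(P_tg)\le e^{-\alpha t}\Lip(g)$.

For strictly positive probability measures on $\cX$, set
\[
\Ren_q(\mu\mmid\nu)\deq\frac1{q-1}\log\sum_z\mu(z)^q\,\nu(z)^{1-q}\,,
\]
with the limiting case $\Ren_1=\KL$. We use the following standard facts~\cite{vEH14}: $\Ren_q$ is non-decreasing in $q$, does not increase when a Markov kernel is applied to both arguments, and is convex in its second argument; and $\KL$ is jointly convex.

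The first lemma reduces R\'enyi bounds to bounds for test functions of a given range.

\begin{lemma}[Test functions]\label{lem:test}
Let $q\ge2$ and $b\ge0$. Suppose that $\log\mu(f)-\log\nu(f)\le\ell/(2q)+b$ for every $\ell\ge1$ and every $f$ of range $\ell$. Then $\Ren_q(\mu\mmid\nu)\le2b+3$.
\end{lemma}

\begin{proof}
Let $Z\deq\mu/\nu$ and $S\deq\{Z>z\}$, and suppose that $\nu(S)>0$. The function $f=1+\one_S/\nu(S)$ has range $\log(e/\nu(S))$, and it satisfies $\nu(f)=2$ and $\mu(f)\ge z$. The hypothesis gives $\nu(S)\le e\,(z_0/z)^{2q}$, where $z_0\deq2e^b$. Hence
\[
\nu(Z^q)=\int_0^\infty qz^{q-1}\,\nu(Z>z)\,\D z\le(1+e)\,z_0^q\,,
\]
and the claim follows by taking logarithms.
\end{proof}

The next lemma is a version of M\"unch's coupling~\cite{Mun23}. For each pair $x\ne y$, fix a neighbor $x^+$ of $x$ with $\dist(x^+,y)=\dist(x,y)-1$.

\begin{lemma}[Coupling]\label{lem:coupling}
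For each $(x,y)$ there are rates $\gamma(x',y')=\gamma_{x,y}(x',y')\ge0$, supported on pairs $(x',y')\ne(x,y)$ with $\dist(x,x')\le1$ and $\dist(y,y')\le1$, with the following properties.
\begin{enumerate}
\item $\sum_{y'}\gamma(x',y')=a(x,x')$ for $x'\ne x$, and $\sum_{x'}\gamma(x',y')=a(y,y')$ for $y'\ne y$. In particular, $\sum\gamma\le2$.
\item $\sum\gamma(x',y')\,(\dist(x',y')-\dist(x,y))\le-\alpha\,\dist(x,y)$.
\item If $x\ne y$, then $\gamma(x^+,y)\ge\lambda$. If $x=y$, then $\gamma$ is supported on the diagonal.
\end{enumerate}
Moreover, $\alpha\,\dist(x,y)\le2$ for all $x,y$.
\end{lemma}

Finally, we need a bound that does not use curvature and does not decay in time. Estimates of this kind appear in~\cite{Sal24}.

\begin{lemma}[Crude regularity]\label{lem:crude}
If $f$ has range $\ell$ and $t>0$, then $\Lip(\log P_tf)\le\log\bigl(\frac3\lambda\,(1+\frac\ell t)\bigr)$. In particular,
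\begin{equation}\label{eq:crude}
\Lip(\log P_tf)\le C\sqrt{\ell/t}\qquad\text{if }\ell\ge t\,.
\end{equation}
\end{lemma}

Lemmas~\ref{lem:coupling} and~\ref{lem:crude} are proved in \S\ref{app:deferred}.

\section{Shifted coupling arguments}\label{sec:shift}

In \S\ref{ssec:tilt}--\S\ref{ssec:hole} we fix a time $T$ and a function $f$ of range $\ell$, and we assume
\begin{equation}\label{eq:regime}
1\le\ell\le T\,,\qquad\alpha T\ge-1\,.
\end{equation}

\subsection{The tilted chain}\label{ssec:tilt}

Set
\[
w_t\deq\log P_tf\,,\qquad\rho_t(y,y')\deq e^{w_t(y')-w_t(y)}\,.
\]
Then $0\le w_t\le\ell$, and the heat equation reads
\begin{equation}\label{eq:hj}
\partial_tw_t(y)=\sum_{y'}a(y,y')\,(\rho_t(y,y')-1)\,.
\end{equation}
Call an interval $[\tau-s,\tau]$ \emph{admissible} if it is contained in $[T/2,T]$. By Lemma~\ref{lem:crude},
\begin{equation}\label{eq:apriori}
\Lip(w_t)\le\Lambda\deq\log(9/\lambda)\qquad\text{for }t\in[T/2,T]\,.
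\end{equation}

Given an admissible interval, the \emph{tilted chain} with horizon $\tau$ is the process $(Y_v)_{0\le v\le s}$ that jumps from $y$ to $y'$ at time $v$ with rate $a(y,y')\,\rho_{\tau-v}(y,y')$. This is the Doob transform of the chain by $f$, the analogue of the F\"ollmer process~\cite{Fol85}. With $\varphi(\rho)\deq\rho\log\rho-\rho+1\ge0$, we measure the size of the tilt by
\[
F_t(y)\deq\sum_{y'}a(y,y')\,|\rho_t(y,y')-1|\,,\qquad
\en_t(y)\deq\sum_{y'}a(y,y')\,\varphi(\rho_t(y,y'))\,.
\]
On $(0,9/\lambda]$ we have $\varphi''\ge\lambda/9$. So~\eqref{eq:apriori} and the Cauchy--Schwarz inequality give, for $t\in[T/2,T]$,
\begin{equation}\label{eq:force}
F_t^2\le\frac{18}\lambda\,\en_t\,,\qquad F_t\le\frac9\lambda\,\Lip(w_t)\,.
\end{equation}

For a jump process, the \emph{drift} of a function of time and state means its time derivative plus the generator applied to it. By~\eqref{eq:hj}, the drift of $w_{\tau-v}(Y_v)$ is $\en_{\tau-v}(Y_v)$. Hence, for the tilted chain started at $y$,
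\begin{equation}\label{eq:energy}
\cE_\tau(y,s)\deq\E\int_0^s\en_{\tau-v}(Y_v)\,\D v=\E\,w_{\tau-s}(Y_s)-w_\tau(y)\le\ell\,.
\end{equation}
We call this the \emph{energy}. It is the KL divergence of the tilted path on $[0,s]$ from the untilted one. It is non-decreasing in $s$, and the Markov property gives
\begin{equation}\label{eq:additive}
\cE_\tau(y,s+s')=\cE_\tau(y,s)+\E\,\cE_{\tau-s}(Y_s,s')\,.
\end{equation}

\subsection{A shifted composition inequality}\label{ssec:shift}

We now let a second process follow the tilted chain. Let $[\tau-s,\tau]$ be admissible. A \emph{shift} is a function $\beta=\beta(v,x,y)$, continuous in $v$, with $0\le\beta\le C\,\dist(x,y)$. The \emph{shifted coupling} $(X_v,Y_v)_{0\le v\le s}$ makes two kinds of jumps from the state $(x,y)$:
\begin{itemize}
\item \emph{coupled jumps} to $(x',y')$, at rate $\gamma_{x,y}(x',y')\,\rho_{\tau-v}(y,y')$;
\item \emph{shift jumps} to $(x^+,y)$, at rate $\beta(v,x,y)$.
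\end{itemize}
Its second coordinate is the tilted chain, and the two coordinates stay together once they meet. Write $D_v\deq\dist(X_v,Y_v)$.

Coupled jumps have total rate at most $18/\lambda$ and change $D$ by at most $2$. Each shift jump lowers $D$ by $1$. The total number of jumps is therefore at most $D_0$ plus three times a random variable dominated by a Poisson law. This justifies Dynkin's formula for all the functions below. By Lemma~\ref{lem:coupling}, coupled jumps contribute at most
\begin{equation}\label{eq:distdrift}
-\alpha D_v+2F_{\tau-v}(Y_v)
\end{equation}
to the drift of $D_v$. The second term would be absent if the coupling were almost surely non-expanding, and it is the source of all the difficulty.

\begin{lemma}[Cost of a shift]\label{lem:cost}
For the shifted coupling started at $(x,y)$,
\[
w_\tau(y)-w_\tau(x)\le\E\bigl[w_{\tau-s}(Y_s)-w_{\tau-s}(X_s)\bigr]+\frac1{2\lambda}\,\E\int_0^s\beta(v,X_v,Y_v)^2\,\D v\,.
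\]
\end{lemma}

\begin{proof}
We bound from below the drift of $w_{\tau-v}(Y_v)-w_{\tau-v}(X_v)$. It is zero on the diagonal. At a state $(x,y)$ off the diagonal, write $\rho_x\deq\rho_{\tau-v}(x,x')$, $\rho_y\deq\rho_{\tau-v}(y,y')$ and $z\deq\log\rho_{\tau-v}(x,x^+)$. By~\eqref{eq:hj} and the marginal property of $\gamma$, the drift equals
\[
\sum_{x',y'}\gamma(x',y')\,\Bigl(\rho_y\log\frac{\rho_y}{\rho_x}-\rho_y+\rho_x\Bigr)-\beta z\,.
\]
Each bracket equals $\rho_x\,\varphi(\rho_y/\rho_x)\ge0$. Keeping only the term $(x',y')=(x^+,y)$ leaves at least $\lambda\,(e^z-1-z)-\beta z$. This is non-negative if $z\le0$. If $z>0$, it is at least $\lambda z^2/2-\beta z\ge-\beta^2/(2\lambda)$. Now apply Dynkin's formula.
\end{proof}

\begin{prop}[Catching up]\label{prop:catch}
Let $C_1\deq600/\lambda^2$. If $s>0$ and $[\tau-s,\tau]$ is admissible, then for all $x,y$,
\[
w_\tau(y)-w_\tau(x)\le C_1\,\Bigl(\frac d{\sqrt s}+\frac{d^2}s+\cE_\tau(y,s)\Bigr)\,.
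\]
\end{prop}

\begin{proof}
For $s<1$ this follows from~\eqref{eq:apriori}, so let $s\ge1$. Put $\theta\deq s-v+1$. Since $s\le T/2$, we have $1\le\theta\le T$. Define
\[
A\deq\frac{300}{\lambda^2}\,,\qquad
\Psi(v,D)\deq A\,\Bigl(\frac{D^2}\theta+\frac{2D}{\sqrt\theta}\Bigr)\,,\qquad
g\deq\frac D\theta+\frac1{\sqrt\theta}\,,
\]
and use the shift $\beta\deq\lambda Ag\,\one_{D\ge1}$.

\textbf{Distance bound.} Suppose that $D\ge1$. We have $\partial_v\Psi\le Ag^2$, and a jump of $D$ by $j$ changes $\Psi$ by exactly $2Agj+Aj^2/\theta$. Also,
\[
-\alpha D\le\frac DT\le g\,,\qquad\frac1\theta\le\min\{g,g^2\}\,.
\]
By~\eqref{eq:distdrift}, coupled jumps contribute at most $(2+72/\lambda)\,Ag^2+4AgF$ to the drift of $\Psi$, where $F=F_{\tau-v}(Y_v)$. Shift jumps contribute at most $-Ag\beta$. Therefore
\[
\text{drift of }\Psi+\frac{\beta^2}{2\lambda}
\le\frac{75}\lambda\,Ag^2+4AgF-\frac\lambda2\,A^2g^2
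=4AgF-\frac\lambda4\,A^2g^2\le\frac{16}\lambda\,F^2\,.
\]
When $D=0$, the left-hand side vanishes.

\textbf{Divergence bound.} By~\eqref{eq:apriori}, $w_{\tau-s}(Y_s)-w_{\tau-s}(X_s)\le\Lambda D_s\le\Psi(s,D_s)$. Lemma~\ref{lem:cost}, the last display and~\eqref{eq:force} now give
\[
w_\tau(y)-w_\tau(x)\le\Psi(0,d)+\frac{288}{\lambda^2}\,\cE_\tau(y,s)\,.\qedhere
\]
\end{proof}

Inserting the bound $\cE_\tau\le\ell$ in Proposition~\ref{prop:catch} gives nothing, because $C_1>1$. We need to know that the energy over a short initial interval is much smaller than $\ell$.

\subsection{Hole-filling}\label{ssec:hole}

Suppose that the tilted chain spends a lot of energy before time $s$ and little during a much longer period afterwards. A competitor could then run without any tilt until time $s$ and catch up slowly, at a lower total cost. This would contradict the optimality of the Doob transform. The next lemma makes the comparison precise.

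\begin{lemma}[Waiting, then catching up]\label{lem:wait}
Let $s,s'>0$, let $[\tau-s-s',\tau]$ be admissible, and write $\cE(\cdot)\deq\cE_\tau(y,\cdot)$. For all $x,y$ there is a number $m\ge0$ such that
\begin{equation}\label{eq:wait}
w_\tau(y)-w_\tau(x)+\cE(s)\le C_1\,\Bigl(\sqrt{\frac m{s'}}+\frac m{s'}+\cE(s+s')-\cE(s)\Bigr)
\end{equation}
and
\begin{align}
m&\le C_2\,s\,(1+\cE(s))&&\text{if }x=y\,,\label{eq:m1}\\
m&\le e^{-\alpha s}d^2+C_2\,\alpha^{-1}\,(1+\cE(s))&&\text{if }\alpha>0\,.\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Coupling the tilted and untilted chains.} On $[0,s]$ we use a different process $(X_v,Y_v)$, started at $(x,y)$. For each transition $(x',y')$ out of the current state, with rate $\gamma$ from Lemma~\ref{lem:coupling} and tilt $\rho=\rho_{\tau-v}(Y_v,y')$, we let
\begin{itemize}
\item both coordinates jump, at rate $\gamma\min\{\rho,1\}$;
\item only $Y$ jump to $y'$, at rate $\gamma\,(\rho-1)_+$;
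\item only $X$ jump to $x'$, at rate $\gamma\,(1-\rho)_+$.
\end{itemize}
Then $X$ is the original chain and $Y$ is the tilted chain. Put $D_v\deq\dist(X_v,Y_v)$ and $m\deq\E D_s^2$.

\textbf{Distance bound.} The total jump rate is at most $18/\lambda$, and the drift of $D$ is at most $-\alpha D+3F$. For any $\delta>0$, the drift of $D^2$ is therefore at most
\[
-2\alpha D^2+6DF+\frac{72}\lambda\le(\delta-2\alpha)\,D^2+\frac{9F^2}\delta+\frac{72}\lambda\,.
\]
By~\eqref{eq:force} and Gr\"onwall's inequality,
\[
m\le e^{(\delta-2\alpha)s}d^2+C\int_0^se^{(\delta-2\alpha)(s-v)}\,\Bigl(1+\frac{\E\,\en_{\tau-v}(Y_v)}\delta\Bigr)\,\D v\,.
\]
The choice $\delta=1/s$ gives~\eqref{eq:m1}, since $-2\alpha s\le2s/T\le1$. The choice $\delta=\alpha$ gives~\eqref{eq:m2}.

\textbf{Divergence bound.} Jensen's inequality gives $w_\tau(x)\ge\E\,w_{\tau-s}(X_s)$. Together with~\eqref{eq:energy}, this shows that the left-hand side of~\eqref{eq:wait} is at most $\E[w_{\tau-s}(Y_s)-w_{\tau-s}(X_s)]$. Apply Proposition~\ref{prop:catch} to the pair $(X_s,Y_s)$, with horizon $\tau-s$ and duration $s'$. Taking expectations and using~\eqref{eq:additive} proves~\eqref{eq:wait}.
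\end{proof}

\begin{prop}[Decay of the energy]\label{prop:hole}
Let $\vartheta\deq C_1/(C_1+\frac12)<1$. For each $\eta\in(0,1]$ there is $M\ge2$, depending only on $\eta$ and $\lambda$, such that the following hold for all $y$.
\begin{enumerate}
\item For all $\tau\in[3T/4,T]$ and all integers $k\ge0$, $\ \cE_\tau(y,M^{-k}T/4)\le\eta+\vartheta^k\ell$.
\item If $\alpha>0$, then $\ \cE_T(y,T/3)\le\eta+\vartheta^{\lfloor\alpha T/(6M)\rfloor}\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $M$ so large that $\zeta\deq C_2/(M-1)$ satisfies $C_1\,(\sqrt\zeta+\zeta)\le\eta/2$. Apply Lemma~\ref{lem:wait} with $x=y$. Take $s'=(M-1)\,s$ for the first claim and $s'=M/\alpha$ for the second. By~\eqref{eq:m1} and~\eqref{eq:m2} respectively, $m/s'\le\zeta\,(1+\cE(s))$. Hence
\[
\cE(s)\le\frac\eta2+\frac12\,\cE(s)+C_1\,\bigl(\cE(s+s')-\cE(s)\bigr)\,.
\]
Adding $C_1\,\cE(s)$ to both sides and rearranging,
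\[
\cE(s)-\eta\le\vartheta\,\bigl(\cE(s+s')-\eta\bigr)\,.
\]
For the first claim, iterate $k$ times until the duration reaches $T/4$. For the second, start at $s=T/3$ and iterate $\lfloor\alpha T/(6M)\rfloor$ times, which keeps the duration at most $T/2$. In both cases finish with $\cE\le\ell$.
\end{proof}

\subsection{From oscillation to gradient bounds}\label{ssec:grad}

Propositions~\ref{prop:catch} and~\ref{prop:hole} show that $w_t$ oscillates little on balls whose radius is $\sqrt T$ divided by a power of $\ell$. A second shifted coupling turns this into a bound on single edges.

\begin{proof}[Proof of Theorem~\ref{thm:grad}]
We bound $\Lip(w_T)$, where $\alpha T\ge-1$. By~\eqref{eq:crude}, we may assume~\eqref{eq:regime}. Fix $\eta\in(0,1]$, depending only on $\lambda$, such that
\begin{equation}\label{eq:eta}
\Bigl(\frac{32\,C_1}\lambda+\frac{1296}{\lambda^4}\Bigr)\sqrt\eta\le\frac14\,.
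\end{equation}
Take $M$ from Proposition~\ref{prop:hole}. Let $k\ge0$ be the least integer with $\vartheta^k\ell\le\eta$, and put $s\deq M^{-k}T/4$. Then $s\ge cT\ell^{-2B}$ for some $B\ge1$ depending only on $\lambda$. So it suffices to prove that $\Lip(w_T)\le C/\sqrt s$. If $\eta\sqrt s<1$, this follows from~\eqref{eq:apriori}, and we assume the contrary.

\textbf{Oscillation bound.} Let $t\in[3T/4,T]$. Then $\cE_t(y,s)\le2\eta$ for all $y$. By Proposition~\ref{prop:catch}, $|w_t(y)-w_t(x)|\le4C_1\eta$ whenever $d\le\eta\sqrt s$. Cutting a geodesic into pieces of length at most $\lfloor\eta\sqrt s\rfloor\ge\eta\sqrt s/2$ gives, for all $x,y$,
\begin{equation}\label{eq:osc}
|w_t(y)-w_t(x)|\le4C_1\eta\,\one_{d\ge1}+\frac{8C_1d}{\sqrt s}\,.
\end{equation}

\textbf{Halving the Lipschitz constant.} Let $0<L\le\Lambda$ and $h\deq\eta/L^2$. Suppose that $[\tau-h,\tau]\subseteq[3T/4,T]$ and that $\Lip(w_t)\le L$ on this interval. We claim that
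\begin{equation}\label{eq:halve}
\Lip(w_\tau)\le\frac L4+\frac{16C_1}{\sqrt s}\,.
\end{equation}
Run the shifted coupling for time $h$ from neighbors $x\sim y$, with $\beta\deq(18L/\lambda)\,\one_{D\ge1}$. By~\eqref{eq:force} and~\eqref{eq:distdrift}, the drift of $D$ is at most $D/T\le D/h$. In particular $\E D_v\le e^{1/4}\le2$ for $v\le h$.

Let $\sigma$ be the meeting time, and put $\psi(n)\deq1-e^{-n/\sqrt h}$. This function is increasing and concave. We bound its increments by the tangent line, keeping the second-order term for the coupled jump to $(x^+,y)$, which has rate at least $\lambda$. For $D\ge1$, the drift of $\psi(D)$ is then at most
\[
\frac D{h^{3/2}}-\frac\lambda{2h}\,e^{-D/\sqrt h}\le\frac{3D}{2h^{3/2}}-\frac\lambda{2h}\,.
\]
For $D=0$ the drift is zero. Integrating over $[0,h]$, and using $\psi\ge0$ and $\psi(1)\le1/\sqrt h$, we obtain
\[
\E[\sigma\wedge h]\le\frac{8\sqrt h}\lambda\,,\qquad\text{hence}\qquad\Prob(D_h\ge1)\le\frac8{\lambda\sqrt h}\,.
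\]
Lemma~\ref{lem:cost} and~\eqref{eq:osc} now yield
\[
w_\tau(y)-w_\tau(x)\le\frac{32\,C_1\eta}{\lambda\sqrt h}+\frac{16C_1}{\sqrt s}+\frac{1296\,L^2\sqrt h}{\lambda^4}\,.
\]
Since $h=\eta/L^2$, the claim~\eqref{eq:halve} follows from~\eqref{eq:eta}.

\textbf{Concluding the proof.} Put $L_\star\deq64C_1/\sqrt s$ and $L_j\deq2^{-j}\Lambda$, and let $J$ be the first index with $L_J<L_\star$. Define $t_0\deq3T/4$ and $t_{j+1}\deq t_j+\eta/L_j^2$. Then
\[
t_J-t_0\le\frac{4\eta}{3L_\star^2}\le s\le\frac T4\,.
\]
By~\eqref{eq:apriori}, \eqref{eq:halve} and induction, $\Lip(w_t)\le L_j$ on $[t_j,T]$ for every $j\le J$. Thus $\Lip(w_T)\le L_\star$.
\end{proof}

\subsection{Discussion: relationship with earlier work}\label{ssec:disc}

\paragraph*{Shifted couplings.} Steering one process onto another and paying for the steering in entropy is the method of Arnaudon, Thalmaier and Wang~\cite{ATW06}. Lemma~\ref{lem:cost} is a dual form, for jump processes, of the shifted chain rule of~\cite{AC24}. In those arguments the distance is controlled pathwise or no tilt is present, so the term $F$ in~\eqref{eq:distdrift} does not arise. A similar term does arise for diffusions with multiplicative noise, where Wang~\cite{Wan11} obtained Harnack inequalities for all sufficiently large powers. The following example is a discrete version of such a diffusion.

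\begin{example}[Contraction in $W_1$ only]\label{ex:bd}
On $\Z$, let $a(x,x\pm1)=\sigma(x)$, where $\sigma:\Z\to[\lambda,1/2]$ is arbitrary. The chain is a stochastically monotone martingale, so~\eqref{eq:curv} holds with $\alpha=0$. The monotone coupling gives
\[
W_2^2(\delta_xP_h,\delta_{x+1}P_h)=1+2\,|\sigma(x+1)-\sigma(x)|\,h+o(h)\,.
\]
Unless $\sigma$ is constant, the semigroup is thus not contractive in $W_2$, and a fortiori not in $W_\infty$.
\end{example}

\paragraph*{Regularity theory.} The algebraic step in Proposition~\ref{prop:hole} is Widman's hole-filling trick~\cite{Wid71}. The competitor in Lemma~\ref{lem:wait} is inspired by Cannarsa and Cardaliaguet~\cite{CC10}, who derive H\"older estimates for Hamilton--Jacobi equations from a reverse H\"older inequality along optimal trajectories. The moment bounds in that lemma are of the kind used in coupling proofs of transport--entropy inequalities~\cite{Mar96,DGW04}. The concave barrier in \S\ref{ssec:grad} follows the Ishii--Lions method~\cite{IL90}.

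\paragraph*{Discrete curvature.} Ding, Liu and Zhou~\cite{DLZ26} recently studied Wang's log-Harnack inequality for Markov chains. That inequality is the endpoint $q=1$, for which we make no claim of priority. To our knowledge, the inequalities of all orders $q>1$ under Ollivier curvature alone, and Theorem~\ref{thm:grad}, are new.

Ollivier's question on volume growth has also advanced quickly. After the non-existence of expanders~\cite{Sal22} and the results of~\cite{Zho26,BHM26}, polynomial growth was established for all bounded-degree graphs of non-negative curvature in~\cite{PG26a,PG26b}. See~\cite{GHH26} for Bakry--\'Emery curvature. We use none of these results. In \S\ref{ssec:volume}, polynomial growth is recovered from Theorem~\ref{thm:main} in a few lines.

\section{Reverse transport inequalities}\label{sec:rti}

By monotonicity in $q$, it suffices to prove Theorem~\ref{thm:main} for $q\ge2$. We first prove it up to an additive constant and then remove the constant.

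\subsection{Bounds with an additive constant}

\begin{prop}\label{prop:defect}
Let $q\ge2$, $T>0$ and $x,y\in\cX$.
\begin{enumerate}
\item If $\alpha T\ge-1$, then $\Ren_q(\delta_yP_T\mmid\delta_xP_T)\le C_q\,(1+d^2/T)$.
\item There is $T_q\ge12$, depending only on $q$ and $\lambda$, such that if $\alpha T\ge T_q$, then
\[
\Ren_q(\delta_yP_T\mmid\delta_xP_T)\le C_q\,(1+\alpha d^2e^{-\alpha T/4})\,.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ have range $\ell$, put $w_t=\log P_tf$, and set $\varepsilon\deq1/(2q)$. By Lemma~\ref{lem:test}, it suffices to bound $w_T(y)-w_T(x)-\varepsilon\ell$ by the right-hand side of each claim. We use Proposition~\ref{prop:hole} with $\eta=1$.

\textbf{First claim.} If $\ell\ge T$, then~\eqref{eq:crude} gives
\[
w_T(y)-w_T(x)\le Cd\sqrt{\ell/T}\le\varepsilon\ell+C_q\,d^2/T\,.
\]
If $\ell\le T$, fix $k$, depending only on $q$ and $\lambda$, with $C_1\vartheta^k\le\varepsilon$. Propositions~\ref{prop:catch} and~\ref{prop:hole}, applied with $s=M^{-k}T/4$, give
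\[
w_T(y)-w_T(x)\le\varepsilon\ell+C_q\,(1+d^2/T)\,.
\]

\textbf{Second claim.} If $\ell\ge T$, then~\eqref{eq:crude} and $d\le2/\alpha$ give $w_T(y)-w_T(x)\le C\ell/(\alpha T)$. This is at most $\varepsilon\ell$ once $T_q$ is large. If $\ell\le T$, apply Lemma~\ref{lem:wait} with $\tau=T$, $s=T/4$ and $s'=1/\alpha\le T/12$. By~\eqref{eq:m2},
\[
w_T(y)-w_T(x)\le C\,\bigl(1+\alpha d^2e^{-\alpha T/4}+\cE_T(y,T/3)\bigr)\,.
\]
By Proposition~\ref{prop:hole}, $C\,\cE_T(y,T/3)\le C+\varepsilon\ell$ once $T_q$ is large.
\end{proof}

\subsection{Moments of the likelihood ratio}

In the rest of this section, $Z\deq P_T(y,\cdot)/P_T(x,\cdot)$, and $\|\cdot\|_q$ denotes the norm of $L^q(\delta_xP_T)$.

\begin{prop}\label{prop:moments}
If $q\ge2$, $\alpha T\ge-1$ and $1\le d^2\le T$, then $\|Z-1\|_q\le C_q\,d/\sqrt T$.
\end{prop}

\begin{proof}
\textbf{Neighboring points.} Let $d=1$ and $\nu\deq\delta_xP_T$. Fix $z\in(0,1]$, and let $S$ be either $\{Z>1+z\}$ or $\{Z<1-z\}$. Suppose that $\nu(S)>0$. The function $f=1+\one_S/\nu(S)$ has range $\ell=\log(e/\nu(S))$. Moreover, $P_Tf(x)=2$ and $|P_Tf(y)-2|\ge z$, so
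\[
|\log P_Tf(y)-\log P_Tf(x)|\ge z/3\,.
\]
Theorem~\ref{thm:grad} gives $z/3\le C\ell^B/\sqrt T$. Solving for $\nu(S)$, we get
\[
\nu(|Z-1|>z)\le2e\,\exp\bigl(-c\,(z\sqrt T)^{1/B}\bigr)\,,\qquad0<z\le1\,.
\]
Integrating this tail bound gives $\|\min\{|Z-1|,1\}\|_q\le C_q/\sqrt T$. On the remaining event, the Cauchy--Schwarz inequality and Proposition~\ref{prop:defect} give
\[
\|Z\,\one_{Z>2}\|_q\le\|Z\|_{2q}\,\nu(Z>2)^{1/(2q)}\le C_q/\sqrt T\,.
\]

\textbf{Chaining along a geodesic.} Let $x=x_0\sim\dots\sim x_d=y$ and $p_i\deq P_T(x_i,\cdot)$. By the Cauchy--Schwarz inequality,
\begin{align*}
\Bigl\|\frac{p_{i+1}-p_i}{p_0}\Bigr\|_q^q
&=\sum_{\cX}p_i\,\Bigl|\frac{p_{i+1}}{p_i}-1\Bigr|^q\,\Bigl(\frac{p_i}{p_0}\Bigr)^{q-1}\\
&\le\Bigl\|\frac{p_{i+1}}{p_i}-1\Bigr\|_{L^{2q}(p_i)}^q\exp\bigl((q-1)\,\Ren_{2q-1}(p_i\mmid p_0)\bigr)\,.
\end{align*}
The first factor is at most $C_q\,T^{-q/2}$ by the previous step. The second is at most $C_q$ by Proposition~\ref{prop:defect}, because $i^2\le T$. Take $q$-th roots and sum over $i$.
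\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q\ge2$ and $x\ne y$. Since the claimed bound is symmetric in $x$ and $y$, we may estimate $\Ren\deq\Ren_q(\delta_yP_T\mmid\delta_xP_T)$. For $z\ge0$,
\[
z^q\le1+q\,(z-1)+C_q\,\bigl(|z-1|^2+|z-1|^q\bigr)\,.
\]
Since $Z$ has mean one, it follows that
\begin{equation}\label{eq:taylor}
\Ren\le C_q\,\bigl(\|Z-1\|_2^2+\|Z-1\|_q^q\bigr)\,.
\end{equation}

\textbf{The diffusive bound.} If $\alpha T\ge-1$, then
\begin{equation}\label{eq:diffusive}
\Ren\le C_q\,d^2/T\,.
\end{equation}
For $d^2\ge T$ this follows from Proposition~\ref{prop:defect}. For $d^2\le T$ it follows from Proposition~\ref{prop:moments} and~\eqref{eq:taylor}. This settles the case $\alpha=0$.

\textbf{Negative curvature.} If $\alpha<0$ and $T>1/|\alpha|$, apply~\eqref{eq:diffusive} at time $1/|\alpha|$ and use data processing to get $\Ren\le C_q\,|\alpha|\,d^2$. Together with~\eqref{eq:diffusive} this proves~\eqref{eq:main}, because $\alpha/(e^{\alpha T/4}-1)\ge\max\{|\alpha|,4/T\}$.

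\textbf{Positive curvature.} If $0<\alpha T\le T_{2q}$, then~\eqref{eq:diffusive} implies~\eqref{eq:main}. So let $\alpha T\ge T_{2q}$, and put $\kappa\deq\alpha d^2$. It suffices to show that $\Ren\le C_q\,\kappa\,e^{-\alpha T/4}$. If $\kappa\ge e^{\alpha T/4}$, this follows from Proposition~\ref{prop:defect} at order $2q$. Assume from now on that $\kappa\le e^{\alpha T/4}$. We interpolate between two bounds.

The first is
\[
\|Z-1\|_{2q}\le C_q\sqrt{\kappa\wedge1}\,.
\]
For $\kappa\le1$ it follows from Proposition~\ref{prop:moments}, since $d^2\le1/\alpha\le T$. For $\kappa\ge1$ it follows from the second part of Proposition~\ref{prop:defect}.

For the second bound, recall from Lemma~\ref{lem:coupling} that $2/\alpha\ge1$. Proposition~\ref{prop:moments} at time $2/\alpha$ shows that $\Lip(P_{2/\alpha}\,g)\le C\sqrt\alpha$ whenever $|g|\le1$. By~\eqref{eq:curv}, $\Lip(P_Tg)\le C\sqrt\alpha\,e^{-\alpha T}$. Taking the supremum over $g$,
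\[
\|Z-1\|_1\le C\sqrt\kappa\,e^{-\alpha T}\,.
\]

For $k\in\{2,q\}$, the Cauchy--Schwarz inequality now gives
\[
\|Z-1\|_k^k\le\|Z-1\|_1^{1/2}\,\|Z-1\|_{2k-1}^{k-1/2}
\le C_q\,\kappa^{1/4}\,(\kappa\wedge1)^{3/4}\,e^{-\alpha T/2}\le C_q\,\kappa\,e^{-\alpha T/2}\,.
\]
We conclude by~\eqref{eq:taylor}.
\end{proof}

\begin{remark}[Optimality]
For simple random walk on $\Z$ and $1\le d\le\sqrt t$, the total variation distance between $\delta_0P_t$ and $\delta_dP_t$ is of order $d/\sqrt t$. By Pinsker's inequality, the order $d^2/t$ cannot be improved. In the same example $\Ren_\infty=\infty$, so $q=\infty$ must be excluded. Slowing the walk down shows that $C_q$ must depend on $\lambda$.
\end{remark}

\begin{remark}[The constants]
The constant $C_q$ does not depend on the size or diameter of the graph, or on an invariant measure. Since R\'enyi divergences add over products, the bound also holds for any number of independent chains, with the same constant and with $\sum_i\dist(x_i,y_i)^2$ in place of $\dist(x,y)^2$. However, our constants are far from the sharp ones in~\eqref{eq:wang}, and we claim no converse to Theorem~\ref{thm:main}. We do not know whether one can take $B=1/2$ in Theorem~\ref{thm:grad}, or $C_q$ linear in $q$ and the rate $2\alpha$ in~\eqref{eq:main}.
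\end{remark}

\section{Applications}\label{sec:apps}

In this section, $K(t)\deq\alpha/(e^{\alpha t/4}-1)$, with $K(t)=4/t$ if $\alpha=0$.

\subsection{Harnack inequalities}

\begin{cor}[Harnack inequalities]\label{cor:harnack}
Let $f$ be bounded and positive, let $t>0$, and let $x,y\in\cX$. Then
\begin{align*}
(P_tf(x))^p&\le P_t(f^p)(y)\,\exp\bigl(C_p\,K(t)\,d^2\bigr)&&\text{for }p>1\,,\\
P_t(\log f)(x)&\le\log P_tf(y)+C\,K(t)\,d^2\,,\\
P_tf(x)&\ge\bigl(P_t(f^p)(y)\bigr)^{1/p}\exp\bigl(-C_p\,K(t)\,d^2\bigr)&&\text{for }p<0\,.
\end{align*}
Moreover, if $x\sim y$, $t\ge1$ and $\alpha t\ge-1$, then for every bounded $g$ and every $p>1$,
\[
|P_tg(y)-P_tg(x)|\le\frac{C_p}{\sqrt t}\,\bigl(P_t|g|^p(x)\bigr)^{1/p}\,.
\]
\end{cor}

\begin{proof}
Let $q\deq p/(p-1)$. For probability measures $\mu,\nu$ we have the following dualities (see~\cite[\S6]{AC24}):
\begin{align*}
\mu(f)^p&\le\nu(f^p)\,e^{\Ren_q(\mu\mmid\nu)}&&\text{for }p>1\,,\\
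\mu(\log f)&\le\log\nu(f)+\KL(\mu\mmid\nu)\,,\\
\mu(f)&\ge\nu(f^p)^{1/p}\,e^{-\Ren_q(\mu\mmid\nu)/|p|}&&\text{for }p<0\,.
\end{align*}
The first three claims thus follow from Theorem~\ref{thm:main}. The last is H\"older's inequality combined with Proposition~\ref{prop:moments}.
\end{proof}

\subsection{General initializations and mixing}

\begin{cor}\label{cor:mixing}
For all probability measures $\mu,\nu$ and all $t>0$,
\[
\KL(\mu P_t\mmid\nu P_t)\le C\,K(t)\,W_2^2(\mu,\nu)\,.
\]
If $\pi$ is a stationary distribution, then for all $q<\infty$ and $x\in\cX$,
\[
\Ren_q(\delta_xP_t\mmid\pi)\le C_q\,K(t)\sum_y\pi(y)\,\dist(x,y)^2\,.
\]
\end{cor}

\begin{proof}
We follow the convexity principle of~\cite[\S3.3]{AC24}. For the first bound, average~\eqref{eq:main} over a coupling of $\mu$ and $\nu$, using joint convexity. For the second, write $\pi=\sum_y\pi(y)\,\delta_yP_t$ and use convexity in the second argument.
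\end{proof}

Under non-negative curvature, the chain started at $x$ therefore mixes in every $L^q(\pi)$, $q<\infty$, in a time proportional to the mean squared distance from $x$. The bound has no dependence on $1/\pi(x)$ and does not require reversibility. For total variation bounds in terms of the diameter, see~\cite{MS23}.

\subsection{Entropy and volume growth}\label{ssec:volume}

Let $H_t(x)\deq-\sum_zP_t(x,z)\log P_t(x,z)$.

\begin{cor}\label{cor:volume}
For all integers $n\ge2$ with $\alpha n\ge-1$, we have $\sup_xH_n(x)\le C\log n$. Suppose in addition that the chain has an invariant measure $\mathfrak m$ with $1\le\mathfrak m\le\bar{\mathfrak m}$. Then for all $x$ and all integers $r\ge2$ with $\alpha r^2\ge-1$,
\[
\#\{y:\dist(x,y)\le r\}\le\bar{\mathfrak m}\,r^C\,.
\]
\end{cor}

\begin{proof}
Let $h_n\deq\sup_xH_n(x)$. Up to time $1$, the chain makes a Poisson number of moves with mean $1$, each among at most $1+1/\lambda$ options. So $h_1\le C$. Since entropy is at most cross-entropy, Theorem~\ref{thm:main} gives, for $\alpha n\ge-1$,
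\begin{align*}
H_{n+1}(x)&\le-\sum_zP_{n+1}(x,z)\log P_n(x,z)\\
&=\sum_yP_1(x,y)\,\bigl(H_n(y)+\KL(\delta_yP_n\mmid\delta_xP_n)\bigr)\le h_n+\frac Cn\,.
\end{align*}
Summing proves the first claim.

For the second, take $n=r^2$ and $S\deq\{z:P_n(x,z)\ge e^{-2h_n}\}$. Then $\#S\le e^{2h_n}$, and $P_n(x,S)\ge1/2$ by Markov's inequality. The Harnack inequality with $p=2$ gives $P_n(y,S)\ge c$ whenever $\dist(x,y)\le r$. Therefore
\[
c\,\#\{y:\dist(x,y)\le r\}\le\sum_y\mathfrak m(y)\,P_n(y,S)=\mathfrak m(S)\le\bar{\mathfrak m}\,e^{2h_n}\,.\qedhere
\]
\end{proof}

For the lazy random walk with $\alpha=0$, take $\mathfrak m$ to be the degree. This recovers the polynomial growth theorem of~\cite{PG26a,PG26b}, without any attempt at a good exponent. The argument applies equally to non-reversible chains and, up to the scale $|\alpha|^{-1/2}$, to negative curvature.

\appendix

\section{Deferred details}\label{app:deferred}

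\subsection{Proof of Lemma~\ref{lem:coupling}}

For $x=y$, let both coordinates move together. Now let $x\ne y$, and let $\Pi_h$ be an optimal $W_1$ coupling of $\delta_xP_h$ and $\delta_yP_h$. As $h\searrow0$, the event that some coordinate is at distance at least $2$ from its starting point has probability $O(h^2)$. It also contributes $O(h^2)$ to the expected absolute change in distance, because each coordinate makes at most a Poisson number of jumps with mean $h$.

For the finitely many pairs $(x',y')\ne(x,y)$ with $\dist(x,x')\le1$ and $\dist(y,y')\le1$, the numbers $\Pi_h(x',y')/h$ are bounded. Let $\gamma$ be a subsequential limit. The first property follows from $P_h(x,x')=h\,a(x,x')+O(h^2)$ for $x'\ne x$. The second follows from~\eqref{eq:curv}.

To obtain the third, replace each transition to $(x^+,y')$ with $y'\ne y$ by two transitions of the same rate, one to $(x^+,y)$ and one to $(x,y')$. This preserves the marginals and makes $\gamma(x^+,y)=a(x,x^+)\ge\lambda$. Per unit rate, it changes the sum in the second property by
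\[
\dist(x,y')-1-\dist(x^+,y')\le0\,.
\]

Finally, $|\dist(x',y')-\dist(x,y)|\le\one_{x'\ne x}+\one_{y'\ne y}$. So the sum in the second property is at least $-2$, which gives $\alpha\,\dist(x,y)\le2$.\qed

\subsection{Proof of Lemma~\ref{lem:crude}}

The matrix $Q\deq I+\cL$ is stochastic, and $P_t=\sum_n\omega_nQ^n$ with $\omega_n\deq e^{-t}t^n/n!$. Let $x\sim y$ and $N\deq\lceil\ell+2t\rceil$. We have $Q^{n+1}f(x)\ge\lambda\,Q^nf(y)$ and $\omega_n=\omega_{n+1}\,(n+1)/t$. Hence
\[
\sum_{n<N}\omega_n\,Q^nf(y)\le\frac N{\lambda t}\,P_tf(x)\,.
\]
By the Chernoff bound, the remaining terms sum to at most $e^\ell\,e^{(e-1)t-N}\le1\le P_tf(x)$. Using $\ell\ge1$ and $\lambda\le1$, we conclude that
\[
\frac{P_tf(y)}{P_tf(x)}\le1+\frac{\ell+2t+1}{\lambda t}\le\frac3\lambda\,\Bigl(1+\frac\ell t\Bigr)\,.
\]
This proves the first bound, and~\eqref{eq:crude} follows from it.\qed

\end{document}
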